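\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\AO{\mathcal{A}}
\newcommand\BB{\mathcal{B}}
\newcommand\CC{\mathcal{C}}
\newcommand\DD{\mathcal{D}}
\newcommand\II{\mathcal{I}}
\newcommand\oo{\mathfrak{o}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Sink}{Sink}
\DeclareMathOperator{\Source}{Source}
\DeclareMathOperator{\sink}{sink}

\title[A vertex recurrence and the sink theorem]{A vertex recurrence for acyclic orientation polynomials and a short proof of the sink theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
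Stanley's sink theorem counts the acyclic orientations of a graph $G$ with $j$ sinks by adding up the coefficients of the $e_\lambda$ with $j$ parts in the chromatic symmetric function $X_G$. We prove it by setting one variable of $X_G$ equal to $-1$. This gives a recurrence for the sums of coefficients, and deleting sources gives the same recurrence for the orientations. The only result we quote is the fundamental theorem of symmetric functions. The same recurrence yields the four expansions and the deletion-contraction formula for the acyclic orientation polynomial due to Hwang, Jung, Lee, Oh and Yu.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of Stanley's sink theorem, and uses the same recurrence to derive the known expansions of the acyclic orientation polynomial. In all that follows, $G=(V,E)$ is a finite graph on $d\ge0$ vertices, possibly with loops and parallel edges.

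Expand the chromatic symmetric function of $G$ in elementary symmetric functions as $X_G=\sum_{\lambda\vdash d}c_\lambda e_\lambda$, and write $\ell(\lambda)$ for the number of parts of $\lambda$. The sink theorem \cite[Theorem 3.3]{Sta95} asserts that the number of acyclic orientations of $G$ with exactly $j$ sinks is
\[
\sink(G,j)=\sum_{\substack{\lambda\vdash d\\ \ell(\lambda)=j}}c_\lambda .
\]
Equivalently, the algebra homomorphism $\phi$ that sends every $e_n$ with $n\ge1$ to $t$ carries $X_G$ to the polynomial $a_G(t)=\sum_j\sink(G,j)\,t^j$.

Stanley proved this with $P$-partitions and quasi-symmetric functions, and later asked for a simple conceptual proof (see \cite[Section 1]{HJLOY21}). Chow \cite{Cho97} treated incomparability graphs of $(\mathbf3+\mathbf1)$-free posets by means of Schur functions and rim hook tabloids. Crew and Spirkl \cite{CS20} extended the theorem to vertex-weighted graphs and proved the extension by deletion-contraction. Aliniaeifard, Wang and van Willigenburg \cite{AWW21} recovered it from a version with a distinguished vertex. Hwang, Jung, Lee, Oh and Yu \cite{HJLOY21} introduced a multivariate refinement $A_G(V)$ of $a_G(t)$. They proved a deletion-contraction formula for it by a case analysis, deduced a subgraph expansion, and matched this with the power sum expansion of $X_G$ after computing $\phi(p_n)$.

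Our proof needs no contraction, no auxiliary weights and no basis other than $\{e_\lambda\}$. Let $\eps(G)$ be $1$ if $G$ has no edges and $0$ otherwise. With $I$ running over the independent sets of $G$, we show that
\begin{align*}
\sum_I(-1)^{|I|}\,a_{G-I}(t)&=\eps(G)\,(t-1)^d &&\text{[delete a set of sources]},\\
\sum_I(-1)^{|I|}\,\phi(X_{G-I})&=\eps(G)\,(t-1)^d &&\text{[set one variable equal to $-1$]}.
\end{align*}
Induction on $d$ then gives $\phi(X_G)=a_G(t)$. The entire argument consists of Proposition~\ref{prop:rec}, Lemma~\ref{lem:key} and the proof of Theorem~\ref{thm:sink}.

The first identity is classical in substance. Cancellation over sets of sources or sinks goes back to Cartier and Foata \cite{CF69} and Stanley \cite{Sta73}, and Proposition~\ref{prop:rec} is equivalent to the square-free part of Viennot's inversion lemma for heaps \cite{Vie86}, as stated in \cite[Lemma 2.5]{BN20}. Gessel \cite{Ges01}, Lass \cite{Las01}, and Bernardi and Nadeau \cite{BN20} applied this inversion to colorings through generating functions for independent sets, and their work is the closest in method to ours. (Lass also considers enumeration by sinks. We have not been able to compare our argument with the full text of his paper.) A related expansion of $a_G(t)$ over independent sets appears in \cite[Proposition 2.4]{AS26}. The use of $\phi$ follows \cite{HJLOY21}; see also \cite[Exercise 7.43]{Sta99}. What we add is the observation that the one-line Lemma~\ref{lem:key} turns the definition of $X_G$ directly into the second identity.

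The sections are arranged as follows. Section~\ref{sec:rec} establishes the recurrence for acyclic orientations, and Section~\ref{sec:sink} proves the sink theorem. Section~\ref{sec:exp}, which the sink theorem does not need, derives from the recurrence the four expansions of $A_G(V)$ and the deletion-contraction formula of \cite{HJLOY21}.

\section{Acyclic orientation polynomials and a vertex recurrence}\label{sec:rec}

Let $\AO(G)$ consist of the orientations of $G$ without directed cycles, where a loop counts as a directed cycle. A vertex is a \emph{sink} of an orientation $\oo$ if no edge leaves it, and a \emph{source} if no edge enters it. These vertices form the sets $\Sink(\oo)$ and $\Source(\oo)$. We treat the vertices also as commuting variables.

\begin{defn}[{\cite[Definition 2.1]{HJLOY21}}]
The \emph{acyclic orientation polynomial} of $G$ is
\[
A_G=A_G(V)=\sum_{\oo\in\AO(G)}\ \prod_{v\in\Sink(\oo)}v\ \in\ZZ[V].
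\]
Replacing every variable by $t$ gives $a_G(t)=\sum_j\sink(G,j)\,t^j$.
\end{defn}

A set $I\subseteq V$ is \emph{independent} if no edge has all its ends in $I$. Let $\II(G)$ be the family of independent sets, the empty set included. For $U\subseteq V$, we write $G[U]$ and $G-U$ for the subgraphs induced on $U$ and on $V\setminus U$.

\begin{prop}\label{prop:rec}
Every graph $G$ satisfies
\begin{equation}\label{eq:recA}
\sum_{I\in\II(G)}(-1)^{|I|}A_{G-I}=\eps(G)\prod_{v\in V}(v-1).
\end{equation}
In particular,
\begin{equation}\label{eq:reca}
\sum_{I\in\II(G)}(-1)^{|I|}a_{G-I}(t)=\eps(G)\,(t-1)^d .
\end{equation}
\end{prop}

\begin{proof}
Every set of sources is independent. Conversely, if $I$ is independent, then each acyclic orientation of $G-I$ extends to exactly one $\oo\in\AO(G)$ with $I\subseteq\Source(\oo)$. As no edge enters $I$, the sinks of the original orientation are the elements of $\Sink(\oo)\setminus I$. So the left-hand side of \eqref{eq:recA} equals
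\[
\sum_{\oo\in\AO(G)}\ \sum_{I\subseteq\Source(\oo)}(-1)^{|I|}\prod_{v\in\Sink(\oo)\setminus I}v .
\]
If $G$ has no edges, there is one orientation, all vertices are both sources and sinks, and the sum is $\prod_{v\in V}(v-1)$. If $G$ has an edge, then each $\oo\in\AO(G)$ has a source $u$ that is not a sink, such as the first vertex of a longest directed path. Adding $u$ to $I$ or removing it changes only the sign of a term, so the inner sum vanishes.
\end{proof}

\section{Chromatic symmetric functions and the sink theorem}\label{sec:sink}

Let $\Lambda$ be the $\QQ$-algebra of symmetric functions in $x_1,x_2,\dots$. Put $e_0=1$, $e_n=\sum_{i_1<\dots<i_n}x_{i_1}\cdots x_{i_n}$ and $e_\lambda=e_{\lambda_1}e_{\lambda_2}\cdots$.

\begin{defn}[{\cite[Definition 2.1]{Sta95}}]
The \emph{chromatic symmetric function} of $G$ is
\[
X_G=\sum_\kappa\prod_{v\in V}x_{\kappa(v)}\in\Lambda,
\]
summed over the colorings $\kappa\colon V\to\{1,2,\dots\}$ in which the two ends of each edge get different colors.
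\end{defn}

The fundamental theorem of symmetric functions \cite[Theorem 7.4.4]{Sta99} says that $e_1,e_2,\dots$ are algebraically independent and generate $\Lambda$. Hence there is an algebra homomorphism $\phi\colon\Lambda\to\QQ[t]$ with $\phi(e_n)=t$ for all $n\ge1$, and it satisfies $\phi(e_\lambda)=t^{\ell(\lambda)}$. Note that if $f\in\Lambda$, then $f(-1,x_1,x_2,\dots)$ lies in $\Lambda$ too.

\begin{lem}\label{lem:key}
For every $f\in\Lambda$,
\[
\phi\big(f(-1,x_1,x_2,\dots)\big)=f(t-1,0,0,\dots).
\]
\end{lem}

\begin{proof}
Both sides are algebra homomorphisms in $f$, so we may take $f=e_n$ with $n\ge1$. The left-hand side is then $\phi(e_n-e_{n-1})$, which is $t-1$ for $n=1$ and $0$ for $n\ge2$. So is the right-hand side.
\end{proof}

\begin{thm}[{\cite[Theorem 3.3]{Sta95}}]\label{thm:sink}
Let $X_G=\sum_{\lambda\vdash d}c_\lambda e_\lambda$. Then, for every $j$,
\[
\sink(G,j)=\sum_{\substack{\lambda\vdash d\\ \ell(\lambda)=j}}c_\lambda .
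\]
\end{thm}

\begin{proof}
We must show that $\phi(X_G)=a_G(t)$. Sorting the colorings by the set $I$ of vertices of color $1$ gives
\[
X_G(-1,x_1,x_2,\dots)=\sum_{I\in\II(G)}(-1)^{|I|}X_{G-I}.
\]
Also $X_G(t-1,0,0,\dots)=\eps(G)(t-1)^d$, since one color suffices exactly when $G$ has no edges. Thus Lemma~\ref{lem:key} with $f=X_G$ reads
\begin{equation}\label{eq:recX}
\sum_{I\in\II(G)}(-1)^{|I|}\phi(X_{G-I})=\eps(G)\,(t-1)^d .
\end{equation}
Compare \eqref{eq:recX} with \eqref{eq:reca}. By induction on $d$, the terms with $I\ne\emptyset$ agree (there are none if $d=0$). Hence the terms with $I=\emptyset$ agree, that is, $\phi(X_G)=a_G(t)$.
\end{proof}

\begin{ex}
Let $P$ be the path on three vertices. Deleting a non-empty independent set leaves an edge (in two ways), two isolated vertices, or one vertex. Equation~\eqref{eq:reca} becomes
\[
a_P(t)-(2t+2t+t^2)+t=0,
\]
so $a_P(t)=3t+t^2$. On the other side, $X_P=3e_3+e_2e_1$ and
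\[
X_P-(2e_2+2e_2+e_1^2)+e_1=X_P(-1,x_1,x_2,\dots)=3(e_3-e_2)+(e_2-e_1)(e_1-1).
\]
The map $\phi$ kills the last expression and leaves the same equation for $\phi(X_P)$.
\end{ex}

\section{Four expansions of acyclic orientation polynomials}\label{sec:exp}

\subsection{Spanning subgraphs}

For $S\subseteq E$, let $\CC(S)$ be the partition of $V$ into the vertex sets of the components of $(V,S)$, and let $s(S)=|S|-d+|\CC(S)|$ be the \emph{corank} of $S$. For $B\subseteq V$, put
\[
v_B=1-\prod_{v\in B}(1-v).
\]

\begin{thm}[{\cite[Theorem 3.2]{HJLOY21}}]\label{thm:sub}
Every graph $G$ satisfies
\begin{equation}\label{eq:sub}
A_G=\sum_{S\subseteq E}(-1)^{s(S)}\prod_{C\in\CC(S)}v_C .
\end{equation}
\end{thm}

\begin{proof}
Call the right-hand side $F_G$. By induction on $d$, it is enough to check that $F_G$ obeys the recurrence \eqref{eq:recA}. Since $\eps(G)=\sum_{S\subseteq E}(-1)^{|S|}$, we have
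\[
\eps(G)\prod_{v\in V}(1-v)
=\sum_{S\subseteq E}(-1)^{|S|}\prod_{C\in\CC(S)}(1-v_C)
=\sum_{S\subseteq E}\ \sum_{\DD\subseteq\CC(S)}(-1)^{|S|+|\DD|}\prod_{C\in\DD}v_C .
\]
Let $U$ be the set of vertices not covered by $\DD$. Choosing $(S,\DD)$ amounts to choosing $U\subseteq V$, a set $S'$ of edges of $G[U]$, and a set $S''$ of edges of $G-U$; here $S=S'\cup S''$, and $\DD$ consists of the components of $(V\setminus U,S'')$. For fixed $U$, the sum over $S'$ gives the factor $\eps(G[U])$, and the sum over $S''$ gives the factor $(-1)^{d-|U|}F_{G-U}$. Therefore
\[
\eps(G)\prod_{v\in V}(1-v)=\sum_{U\in\II(G)}(-1)^{d-|U|}F_{G-U}.
\]
Multiplying by $(-1)^d$ gives the recurrence.
\end{proof}

For a non-loop edge $e=u_1u_2$, let $G\setminus e$ and $G/e$ be its deletion and contraction. The vertex of $G/e$ that replaces $u_1$ and $u_2$ is given the value $v_e=1-(1-u_1)(1-u_2)$.

\begin{cor}[{\cite[Theorem 2.3]{HJLOY21}}]
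For every non-loop edge $e$, we have $A_G=A_{G\setminus e}+A_{G/e}$.
\end{cor}

\begin{proof}
In \eqref{eq:sub}, the sets $S$ avoiding $e$ contribute $A_{G\setminus e}$. The sets containing $e$ correspond to the edge sets $S\setminus\{e\}$ of $G/e$. This correspondence preserves the corank, and it preserves each $v_C$ because $1-v_e=(1-u_1)(1-u_2)$. So these sets contribute $A_{G/e}$.
\end{proof}

\subsection{Broken circuits, bonds and sink-components}

Fix linear orders on $E$ and on $V$. Removing the smallest edge from a cycle leaves a \emph{broken circuit}, and $\BB_G$ is the family of edge sets that contain no broken circuit. The partitions of $V$ whose blocks induce connected subgraphs, ordered by refinement, form the \emph{bond lattice} $L_G$, with least element $\hat0$ and M\"obius function $\mu_G$. Given $\oo\in\AO(G)$, take as a first block all vertices from which a directed path leads to $\min V$, including $\min V$ itself. Delete this block and repeat. The result is the partition $\pi(\oo)\in L_G$ into \emph{sink-components} \cite{GZ83,BN20}.

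\begin{thm}[{\cite[Theorems 3.5, 3.10 and 3.14]{HJLOY21}}]
We have
\[
A_G=\sum_{S\in\BB_G}\prod_{C\in\CC(S)}v_C
=\sum_{\pi\in L_G}(-1)^{d-|\pi|}\mu_G(\hat0,\pi)\prod_{B\in\pi}v_B
=\sum_{\oo\in\AO(G)}\prod_{B\in\pi(\oo)}v_B ,
\]
where for the middle sum $G$ is assumed to have no loops.
\end{thm}

\begin{proof}
For $\pi\in L_G$, let $m(\pi)$ be the sum of $(-1)^{s(S)}$ over all $S$ with $\CC(S)=\pi$. Theorem~\ref{thm:sub} says that $A_G=\sum_{\pi}m(\pi)\prod_{B\in\pi}v_B$, so it suffices to evaluate $m(\pi)$ in three ways. These evaluations are classical, and we include the standard arguments for completeness.

\emph{Broken circuits} \cite{Whi32,BS86}. Call $e\in E$ \emph{active} for $S$ if its ends are joined by a path, possibly of length zero, whose edges lie in $S$ and are larger than $e$. Then $S\in\BB_G$ exactly when no edge is active. For $S\notin\BB_G$, add or remove the largest active edge $e$. This changes neither $\CC(S)$ nor the activity of any edge $f\ge e$, so it is an involution, and it reverses the sign $(-1)^{s(S)}$. The members of $\BB_G$ are forests and have corank $0$. Hence $m(\pi)=|\{S\in\BB_G\mid\CC(S)=\pi\}|$.

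\emph{Bonds} \cite{Bir12,Rot64}. For $\sigma\in L_G$, let $E_\sigma$ be the set of edges lying within blocks of $\sigma$. Then $\CC(S)\le\sigma$ if and only if $S\subseteq E_\sigma$, so
\[
\sum_{\pi\le\sigma}(-1)^{d-|\pi|}m(\pi)=\sum_{S\subseteq E_\sigma}(-1)^{|S|}.
\]
If $G$ has no loops, this is $1$ for $\sigma=\hat0$ and $0$ otherwise. That is the recurrence defining $\mu_G(\hat0,\cdot)$, so $m(\pi)=(-1)^{d-|\pi|}\mu_G(\hat0,\pi)$.

\emph{Sink-components} \cite{GZ83,BN20}. List the blocks of $\pi$ as $B_1,\dots,B_q$ with increasing minima. Each $v_C$ has constant term $0$ and linear part $\sum_{v\in C}v$. Comparing linear terms in \eqref{eq:sub} for $G[B_i]$, we see that the sum of $(-1)^{s(S)}$ over the connected spanning subgraphs of $G[B_i]$ counts the acyclic orientations of $G[B_i]$ whose only sink is $\min B_i$. Corank is additive over components, so $m(\pi)$ counts the ways to choose such an orientation for every $i$.

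Now the first sink-component of $\oo\in\AO(G)$ is $B_1$ if and only if no edge enters $B_1$ and every vertex of $B_1$ reaches $\min B_1$ within $B_1$. By acyclicity, the latter condition says that $\min B_1$ is the only sink of $\oo$ restricted to $B_1$. Repeating this in $G-B_1$, we find that $\pi(\oo)=\pi$ if and only if each $\min B_i$ is the only sink of $\oo$ restricted to $B_i$, and each edge between two blocks points to the later block. Every choice of acyclic orientations on the blocks extends by this last rule to a unique acyclic orientation of $G$. Hence $m(\pi)=|\{\oo\in\AO(G)\mid\pi(\oo)=\pi\}|$.
\end{proof}

\end{document}
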